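\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pt}{\tilde{\mathbb{P}}}
\newcommand{\Et}{\tilde{\mathbb{E}}}
\newcommand{\Emu}{\mathbf{E}_\mu}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Projection Filters with Optimal Dimension-Free Rates of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct $N$-dimensional projection filters that converge to the optimal
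nonlinear filter faster than any power of $N$, with bounds that involve neither the
dimension of the signal nor the smoothness of the model. The signal can be any Markov
process satisfying a sector condition, in particular any reversible process. It is
observed in white noise through finitely many bounded measurable sensors. The
mean-square error in total variation is at most
$N^{-(1/2+o(1))\log\log N/\log\log\log N}$. This rate, including the constant $1/2$,
is optimal among all $N$-dimensional linear families of measures, and there is no
uniform rate without the sector condition. For initial laws comparable with an
invariant law, a truncated filter attains the same rate in the Kullback-Leibler and
$\chi^2$-divergences. Uniformly in time, the optimal rate for stationary signals with
large spectral gap $\gamma$ is algebraic, with exponent
$(1/2+o(1))\log\gamma/\log\log\gamma$.
\end{abstract}

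\section{Introduction}\label{se:intro}

One of the main motivations for non-parametric information geometry is the
approximation of {\em nonlinear filters}. Let $X$ be a Markov process, and let
\begin{equation}\label{eq:obs}
Y_t=\int_0^t h(X_s)\,ds+W_t,
\end{equation}
where $W$ is an $m$-vector Brownian motion independent of $X$. The nonlinear filter is
the conditional distribution, $\Pi_t$, of $X_t$ given $\cy_t:=\sigma(Y_s,s\le t)$. Apart
from a few special cases, it cannot be computed by a finite-dimensional stochastic
differential equation \cite{cmmi,hms}. The {\em projection filters} of Brigo, Hanzon
and Le Gland \cite{bhl} replace its evolution equation by a projection onto a
finite-dimensional family of densities. Mixture families were studied by Armstrong and
Brigo \cite{arbr}, who related the resulting filters to Galerkin's method.

Newton \cite{newt1,newt2} constructed infinite-dimensional Hilbert and Sobolev
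manifolds in which such projections can be carried out, and argued that their errors
should be measured by statistical divergences. Section 6 of \cite{newt2} proposes
projecting onto deformed exponential, mixture or exponential submanifolds. It leaves
open the questions on which the value of the method depends: which family should be
used, and how large must it be? The lack of error bounds for projection filters is
also pointed out in \cite{vhma}.

Known rates for approximate filters are mainly of two kinds. Galerkin and spectral
methods can converge rapidly, but their bounds depend on Sobolev norms of the
conditional density, and deteriorate with the dimension of the signal
\cite{loto,lmr}. Particle filters need no smoothness, and their bounds need not involve
this dimension. However, with $N$ particles the mean-square error for a single bounded
test function is of order $N^{-1}$ \cite{bacr}. Recent low-rank and tensor methods
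\cite{kmnz,myz} exploit additional structure in the model, and exact reduction to
Krylov subspaces \cite{gpt} helps when these subspaces happen to be small.

The closest earlier results come from model reduction. For {\em linear} systems
governed by analytic semigroups, singular values are known to decay rapidly whatever the
dimension of the state \cite{grkr,opme}. The unnormalised filter is a {\em bilinear}
system. Low-rank approximations of the Gramians of such systems were obtained in
\cite{bebr} when the bilinear term has low rank, which multiplication by $h$ does not
usually have. Theorem 2.4 in \cite{jmpr} dispenses with this assumption by applying the
linear theory to each term of a Neumann series. The rank that it guarantees for
accuracy $\epsilon$ grows faster than every power of $1/\epsilon$.

We show here that a dimension growing more {\em slowly} than every power of $1/\epsilon$
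is sufficient, and we find the exact rate. Let
\begin{equation}\label{eq:width}
\delta_N(t):=\inf_{\dim V\le N}\E\inf_{Q\in V}\|Q-\Pi_t\|_\TV^2
\quad\text{and}\quad
\ell(N):=\frac{\log\log N}{\log\log\log N},
\end{equation}
where $V$ ranges over non-random linear spaces of finite signed measures. No filter
taking values in a mixture family with $N$ fixed components can have a mean-square error
smaller than $\delta_N(t)$, however it is computed. Our main result is that, for every
$t>0$,
\begin{equation}\label{eq:main}
\sup\delta_N(t)=N^{-(1/2+o(1))\ell(N)}\quad\text{as }N\to\infty,
\end{equation}
and that an explicit projection filter attains this rate. The supremum is over all
models, on all state spaces, that satisfy hypotheses (F1--F3) below with given
constants. These hypotheses fix the number of sensors, but involve no derivatives and no
dimension of the signal.

The proof combines several established ideas. We start from the multiple integral
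expansion of the filter \cite{ocon}. As in \cite{lmr}, we separate functionals of the
observations from functions of the state, and, as in \cite{jmpr}, we approximate the
semigroup in each term. For this we use Takenaka-Malmquist functions \cite{hvw}, with
geometrically spaced poles in the manner of Newman \cite{newm}. We select terms by an
$\ell^p$-summability argument of the kind used in \cite{cds}, and pass to the projected
equation by rational Krylov matching (see \cite{flgu} for bilinear systems). The gain
comes from combining this selection with an exponential discount in time, which makes
each additional stochastic integral so small that $p$ can be taken arbitrarily close to
zero. The lower bound requires a family of reversible chains whose multiple integral
kernels are exact tensor products.

Section \ref{se:model} states the hypotheses, and section \ref{se:exp} develops the
expansion. Section \ref{se:proj} defines the projection filter and proves the upper bound
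in (\ref{eq:main}). It also treats statistical divergences, and shows how estimates can be
obtained without solving equations on the state space. Section \ref{se:lower} proves the
lower bound, and shows that the sector condition cannot be omitted. Section \ref{se:long}
treats unbounded time intervals, and section \ref{se:conclu} discusses the scope of the
results.

\section{The Filtering Model}\label{se:model}

Let $(\bX,\mathcal{X},\mu)$ be a standard Borel probability space. Densities are taken
with respect to $\mu$, and $\Emu$ denotes integration against $\mu$. We write
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$,
which is complexified when numerical ranges and resolvents are discussed. The total
variation norm of a measure with density $q$ is $\Emu|q|$. The signal $X$ is a measurable,
time-homogeneous Markov process on $\bX$. For constants $\kappa>0$, $\omega\ge0$ and
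$K\ge1$, we assume the following.
\begin{enumerate}
\item[(F1)] There is a strongly continuous semigroup $S_t=e^{t\ca}$ on $L^2(\mu)$ such that
 $X_t$ has density $S_tp$ whenever $X_0$ has density $p\in L^2(\mu)$. For all $u$ in the
 domain of $\ca$,
 \begin{equation}\label{eq:sector}
 |\im\langle\ca u,u\rangle|\le\kappa\re\langle(\omega-\ca)u,u\rangle.
 \end{equation}
\item[(F2)] The function $h:\bX\to\R^m$ is measurable, and $|h|\le1$.
\item[(F3)] $X_0$ has a density $p_0$ with $\|p_0\|\le K$.
\end{enumerate}
A bound $|h|\le M$ reduces to (F2) if time is measured in units of $M^{-2}$.

\begin{example}
\begin{enumerate}
\item[(i)] If $X$ is reversible with respect to $\mu$ then $\ca$ is self-adjoint and
 non-positive, and (\ref{eq:sector}) holds with $\omega=0$ and any $\kappa$. This covers
 non-explosive overdamped Langevin diffusions in any dimension, reversible chains with
 arbitrary rates, Glauber dynamics and reversible stochastic partial differential
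 equations.
\item[(ii)] Add a measurable drift $b$ to a reversible diffusion on $\R^d$ having diffusion
 matrix $\Gamma$, and suppose that $b^*\Gamma^{-1}b\le c^2$. Then
 $-\langle\ca u,u\rangle=D-\Emu u\,b\cdot\nabla\bar u$, where
 $D=\frac12\Emu\Gamma\nabla u\cdot\nabla\bar u$. The second term has modulus at most
 $D/2+c^2\|u\|^2$, and so (\ref{eq:sector}) holds with $\kappa=1$ and $\omega=2c^2$,
 for every $d$.
\end{enumerate}
\end{example}

We use the reference probability method \cite{bacr}. On any bounded time interval there is
a probability measure $\Pt$ under which $X$ has its original law and $Y$ is an independent
Brownian motion. Up to time $t$, the true measure $\PR$ has density
$Z_t=\exp(\int_0^th(X_s)\cdot dY_s-\frac12\int_0^t|h(X_s)|^2ds)$ with respect to $\Pt$.
Expanding $Z_t$ in iterated integrals and using the Markov property, we find that
$\Et(f(X_t)Z_t|\cy_t)=\langle f,\rho_t\rangle$ for bounded $f$, where
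\begin{equation}\label{eq:chaos}
\rho_t=\sum_{n\ge0}\sum_{k_1,\ldots,k_n}\int_{0<t_1<\cdots<t_n<t}
 S_{t-t_n}h_{k_n}\cdots S_{t_2-t_1}h_{k_1}S_{t_1}p_0\,dY^{k_1}_{t_1}\cdots dY^{k_n}_{t_n}.
\end{equation}
The terms are orthogonal under $\Pt$. Since $\|S_t\|\le e^{\omega t}$, that of order $n$
has mean-square norm at most $K^2e^{2\omega t}t^n/n!$. The series is the Picard expansion of
the mild solution of the Zakai equation
\begin{equation}\label{eq:zakai}
d\rho_t=\ca\rho_t\,dt+\textstyle\sum_kh_k\rho_t\,dY^k_t,\qquad\rho_0=p_0.
\end{equation}
Let $\Lambda_t:=\Emu\rho_t=\Et(Z_t|\cy_t)$. Then $\Pi_t$ has density
$\pi_t=\rho_t/\Lambda_t$, and $\E F=\Et\Lambda_tF$ for any non-negative $\cy_t$-measurable
$F$. Jensen's inequality gives
\begin{equation}\label{eq:mom}
\Et\Lambda_t^q\le\Et Z_t^q\le e^{q(q-1)t/2}\quad\text{for all }q\in\R\setminus(0,1).
\end{equation}

\section{The Rational Expansions}\label{se:exp}

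\subsection{Expansion of the Semigroup}

Let $(z_i,i\ge1)=(1;\,1,2;\,1,2,4;\,\ldots)$ be the sequence whose $n$'th block is
$1,2,\ldots,2^{n-1}$. Let $b_i:=\sqrt{2z_i}$, and
\[
B_i(\lambda):=\prod_{j\le i}\frac{\lambda-z_j}{\lambda+z_j},\qquad
R_i(\lambda):=\frac{b_i}{\lambda+z_i}B_{i-1}(\lambda),
\]
where $B_0=1$. Since $B_i=B_{i-1}-b_iR_i$,
\begin{equation}\label{eq:rec}
(\lambda+z_i)R_i(\lambda)=b_i\Big(1-\sum_{j<i}b_jR_j(\lambda)\Big).
\end{equation}
Let $e_i:[0,\infty)\to\R$ be the exponential polynomial with Laplace transform $R_i$, and let
$\Sigma:=\{\lambda:|\im\lambda|\le\kappa\re\lambda\}$.

\begin{lem}\label{le:basis}
\begin{enumerate}
\item[(i)] $(e_i)$ is an orthonormal basis of $L^2(0,\infty)$, and $te_i(t)^2\le3i$ for
 all $t$.
\item[(ii)] There are constants $C_0\ge1\ge c_0>0$, depending only on $\kappa$, with the
 following property. If $-A$ generates a strongly continuous semigroup on a Hilbert space,
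 and the numerical range of $A$ lies in $1+\Sigma$, then
 \begin{equation}\label{eq:semi}
 \sqrt{3i}\,\|R_i(A)\|\le C_0e^{-c_0\sqrt i}\quad\text{and}\quad
 e^{-tA}=\sum_ie_i(t)R_i(A)\ \text{ for all }t>0.
 \end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
On the imaginary axis $|B_i|=1$, and so Plancherel's theorem shows that $e_i$ has unit
norm. If $j<i$ then $R_i\bar R_j$ agrees on this axis with a rational function that is
$O(|\lambda|^{-2})$ and has no pole in the closed right half-plane; its integral is
therefore zero. Being linearly independent, $R_1,\ldots,R_i$ span the strictly proper
rational functions with denominator $\prod_{j\le i}(\lambda+z_j)$. So the span of the $e_i$
contains every $t^ne^{-t}$, and is dense.

The Laplace transform of $te_i'(t)$ is $-(\lambda R_i)'$, and
\[
(\lambda R_i)'=\Big(\frac{z_i}{\lambda+z_i}
 +\sum_{j<i}\frac{2\lambda z_j}{\lambda^2-z_j^2}\Big)R_i.
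\]
Each of the $i$ terms in the bracket has modulus at most $1$ on the imaginary axis. So
$te_i'(t)$ has $L^2$ norm at most $i$, and
$te_i(t)^2=\int_0^t(e_i^2+2se_ie_i')\,ds\le1+2i$. This proves part (i).

Let $\vartheta:=(\arctan\kappa+\pi/2)/2$, and let $\mathcal{C}$ be the boundary of
$\frac12+\{|\arg\lambda|\le\vartheta\}$. On $\mathcal{C}$ we have $|\lambda|\ge1/2$ and
$|\arg\lambda|\le\vartheta$. The numerical range estimate for resolvents (Theorem V.3.2 in
\cite{kato}) gives $\|(\lambda-A)^{-1}\|\le1/\dist(\lambda,1+\Sigma)\le C/|\lambda|$ there,
where $C$ depends only on $\kappa$. Since $|\lambda+z_i|^2\ge2z_i|\lambda|$, Cauchy's formula
shows that
\begin{equation}\label{eq:cauchy}
\|R_i(A)\|\le C\int_{\mathcal{C}}|\lambda|^{-5/4}\,|d\lambda|\;
 \sup_{\lambda\in\mathcal{C}}|\lambda|^{-1/4}|B_{i-1}(\lambda)|.
\end{equation}
Every factor of $B_{i-1}$ has modulus at most $1$ on $\mathcal{C}$. By compactness, there is
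a $\varrho<1$, depending only on $\kappa$, that bounds those factors for which
$1/2\le|\lambda|/z_j\le2$. Let $n\ge\sqrt{2i}-2$ be the number of complete blocks in
$z_1,\ldots,z_{i-1}$. If $|\lambda|\le2^{n/2}$ then $1/2\le|\lambda|/2^a\le2$ for some integer
$0\le a\le n/2$. The value $2^a$ occurs at least $n/2$ times in these blocks, and so
$|B_{i-1}(\lambda)|\le\varrho^{n/2}$. Otherwise $|\lambda|^{-1/4}\le2^{-n/8}$. The supremum in
(\ref{eq:cauchy}) is thus at most $2\max\{\varrho^{n/2},2^{-n/8}\}$, which gives the first
part of (\ref{eq:semi}).

For any vector $u$, the function $t\mapsto e^{-tA}u$ is square integrable, and partial
fractions show that its $i$'th coefficient in the basis $(e_i)$ is $R_i(A)u$. The series in
(\ref{eq:semi}) converges in norm, locally uniformly on $(0,\infty)$, and so the expansion
holds for every $t>0$.
\end{proof}

\subsection{Expansion of the Filter}

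Fix a real number $r\ge2$, which will determine the order of convergence. Let
$C_1:=4C_0/c_0^2$, and
\begin{equation}\label{eq:beta}
\beta:=(C_1mr^2)^{2r},\qquad A:=I+\beta^{-1}(\omega-\ca),\qquad T_i:=R_i(A).
\end{equation}
Lemma \ref{le:basis} applies to $A$, and so
\begin{equation}\label{eq:Sexp}
S_t=e^{(\omega+\beta)t}\textstyle\sum_ie_i(\beta t)T_i.
\end{equation}
A {\em word} of order $n\ge0$ is a sequence $w=(i_0,k_1,i_1,\ldots,k_n,i_n)$, in which
$i_j\ge1$ and $1\le k_j\le m$. We write $wki$ for the word obtained by appending $(k,i)$
to $w$. Functions $\eta_w\in L^2(\mu)$ and scalar processes $\xi_w$ are defined recursively:
\begin{equation}\label{eq:etaxi}
\begin{aligned}
\eta_i&:=T_ip_0, &\eta_{wki}&:=\beta^{-1/2}T_i(h_k\eta_w),\\
\xi_i(t)&:=e_i(\beta t),\qquad
 &\xi_{wki}(t)&:=\beta^{1/2}\int_0^te_i(\beta(t-s))\xi_w(s)\,dY^k_s.
\end{aligned}
\end{equation}
The {\em weight} of $w$ is $a_w:=\beta^{-n/2}\prod_{j=0}^nC_0e^{-c_0\sqrt{i_j}}$. The weights
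are summable, as the next proof shows. Let $\cw_N$ comprise the $N$ words of greatest weight,
ties being broken arbitrarily. The weight strictly increases if the last index of a word is
lowered, or if its last pair $(k_n,i_n)$ is deleted, and so $\cw_N$ is closed under both
operations.

\begin{lem}\label{le:words}
\begin{enumerate}
\item[(i)] $\sum_{w\notin\cw_N}a_w\le\beta^{1/2}N^{1-r}$.
\item[(ii)] $\Et\xi_w(t)^2\le3(i_0+\cdots+i_n)/(\beta t)$ for all $t>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Comparison with an integral shows that
$\sum_i(C_0e^{-c_0\sqrt i})^{1/r}\le2C_0r^2/c_0^2=C_1r^2/2$. Since
$\beta^{1/(2r)}=C_1mr^2$,
\[
\sum_wa_w^{1/r}\le\frac{C_1r^2}{2}\sum_{n\ge0}
 \Big(\frac{mC_1r^2}{2\beta^{1/(2r)}}\Big)^n=C_1r^2\le\beta^{1/(2r)}.
\]
So the $j$'th greatest weight is at most $\beta^{1/2}j^{-r}$, and part (i) follows on summing
over $j>N$.

By It\^o's isometry $\Et\xi_w(t)^2=g(\beta t)$, where $g$ is the convolution of the
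probability densities $e_{i_0}^2,\ldots,e_{i_n}^2$. Now $ug(u)$ is a sum of $n+1$
convolutions, in the $j$'th of which $e_{i_j}(u)^2$ is replaced by $ue_{i_j}(u)^2$. According
to Lemma \ref{le:basis}(i), this convolution is bounded by $3i_j$, which proves part (ii).
\end{proof}

\begin{prop}\label{pr:exp}
For any $t>0$ and $N\ge1$,
\begin{equation}\label{eq:trunc}
\Et\Big\|\rho_t-e^{(\omega+\beta)t}\sum_{w\in\cw_N}\xi_w(t)\eta_w\Big\|^2
 \le K^2t^{-1}e^{2(\omega+\beta)t}N^{2-2r}.
\end{equation}
\end{prop}

\begin{proof}
Lemma \ref{le:basis}(ii) shows that $\|\eta_w\|\le Ka_w\prod_j(3i_j)^{-1/2}$. Since
$\sum_j3i_j\le\prod_j3i_j$, Lemma \ref{le:words}(ii) gives
\begin{equation}\label{eq:term}
\big(\Et\|\xi_w(t)\eta_w\|^2\big)^{1/2}\le Ka_w(\beta t)^{-1/2}.
\end{equation}
Substitute (\ref{eq:Sexp}) for each of the $n+1$ semigroup factors in an integrand of
(\ref{eq:chaos}). This gives a series, indexed by words, that converges at every point of the
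open simplex. The multiple integral of the term indexed by $w$ is
$e^{(\omega+\beta)t}\xi_w(t)\eta_w$. By (\ref{eq:term}) and It\^o's isometry, the series also
converges absolutely in the $L^2$ norm on the simplex, and so can be integrated term by term.
Thus $\rho_t=e^{(\omega+\beta)t}\sum_w\xi_w(t)\eta_w$, and (\ref{eq:trunc}) follows from
(\ref{eq:term}), the triangle inequality and Lemma \ref{le:words}(i).
\end{proof}

\begin{remark}\label{re:abstract}
This proof does not use positivity. It applies to (\ref{eq:zakai}) on any Hilbert space,
provided that the generator satisfies (\ref{eq:sector}), the $h_k$ are operators of norm at
most $1$, and the initial vector has norm at most $K$. The set $\cw_N$ and the processes
$\xi_w$ are the same for all such equations.
\end{remark}

\section{The Projection Filters}\label{se:proj}

Let $V_N:=\operatorname{span}\{\eta_w:w\in\cw_N\}$. This is a subspace of the domain of $\ca$,
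of dimension at most $N$. Let $P_N$ be the orthogonal projection onto it. The unnormalised
projection filter is the $V_N$-valued solution of the linear equation
\begin{equation}\label{eq:gal}
d\hat\rho_t=P_N\ca\hat\rho_t\,dt+\textstyle\sum_kP_N(h_k\hat\rho_t)\,dY^k_t,
\qquad\hat\rho_0=P_Np_0.
\end{equation}
Let $\hat\Pi_t$ be the signed measure with density $\hat\rho_t/\Emu|\hat\rho_t|\in V_N$, or the
zero measure if $\hat\rho_t=0$.

\subsection{Convergence in Total Variation}

\begin{theorem}\label{th:upper}
Suppose that (F1--F3) hold. For any $r\ge2$, $N\ge1$ and $t>0$:
\begin{enumerate}
\item[(i)] $\Et\|\hat\rho_t-\rho_t\|^2\le4K^2t^{-1}e^{2(\omega+\beta)t}N^{2-2r}$;
\item[(ii)] $\E\|\hat\Pi_t-\Pi_t\|_\TV^2\le16K^2(1+t^{-1})e^{2(\omega+\beta)t}N^{3-2r}$;
\item[(iii)] if, for large $N$, $r$ is chosen so that $\beta=\log N$, then
 \[
 \E\|\hat\Pi_t-\Pi_t\|_\TV^2\le N^{-(1/2+o(1))\ell(N)},
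 \]
 where the $o(1)$ term depends only on $N$, $\kappa$, $\omega$, $K$, $m$ and $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
The numerical range of $P_N\ca$ on $V_N$ is contained in that of $\ca$, and so Remark
\ref{re:abstract} applies to (\ref{eq:gal}). Let $\hat A$, $\hat T_i$ and $\hat\eta_w$ be the
objects that (\ref{eq:beta}) and (\ref{eq:etaxi}) associate with this equation. Part (i) will
follow from two applications of Proposition \ref{pr:exp} once we show that
\begin{equation}\label{eq:match}
\hat\eta_w=\eta_w\quad\text{for all }w\in\cw_N.
\end{equation}
Suppose that $u\in L^2(\mu)$ is such that $T_ju\in V_N$ for all $j\le i$. Applying $P_N$ to the
operator form of (\ref{eq:rec}), we obtain
\[
(\hat A+z_j)T_ju=b_j\Big(P_Nu-\sum_{l<j}b_lT_lu\Big)\quad\text{for }j\le i.
\]
The vectors $\hat T_jP_Nu$ satisfy the same recursion, and $\hat A+z_j$ is invertible. So
$\hat T_jP_Nu=T_ju$ for all $j\le i$. By the closure properties of $\cw_N$, this applies to
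$u=p_0$ if the word $(i)$ is in $\cw_N$, and to $u=h_k\eta_w$ if $wki\in\cw_N$. Induction on the
order of the word proves (\ref{eq:match}).

The triangle inequality shows that
$\|\hat\Pi_t-\Pi_t\|_\TV\le2\min\{1,\|\hat\rho_t-\rho_t\|/\Lambda_t\}$. Changing measure and
separating the event $\{\Lambda_t<1/N\}$, we obtain
\[
\E\|\hat\Pi_t-\Pi_t\|_\TV^2\le4N\Et\|\hat\rho_t-\rho_t\|^2+4\Pt(\Lambda_t<1/N).
\]
By (\ref{eq:mom}) with $q=-2r$, the last probability is at most
$e^{r(2r+1)t}N^{-2r}\le e^{\beta t}N^{-2r}$. This proves part (ii).

In part (iii), $2r\log(C_1mr^2)=\log\log N$, and so $2r=(1/2+o(1))\ell(N)$. Since
$e^{2\beta t}=N^{2t}$ and $\ell(N)\to\infty$, the claim follows from part (ii).
\end{proof}

\subsection{Convergence in Statistical Divergences}

The density of $\hat\Pi_t$ need not be positive. Let
$\bar\rho_t:=\min\{N,\max\{\hat\rho_t,1/N\}\}$, and let $\bar\Pi_t$ be the probability measure
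with density $\bar\pi_t:=\bar\rho_t/\Emu\bar\rho_t$. For probability measures $P$ and $Q$ with
positive densities $p$ and $q$, let
\[
\Delta(Q,P):=\Emu(q-p)^2(1+p^{-1}+q^{-1})^2.
\]
This dominates the $\chi^2$-divergences $\Emu(q-p)^2/p$ and $\Emu(q-p)^2/q$, and hence both
Kullback-Leibler divergences. The first of these is twice the multi-objective error of
\cite{newt2}. $\Delta(Q,P)$ also dominates $\|\phi(Q)-\phi(P)\|^2$, where $\phi(P)=p-1+\log p$
is the balanced chart used there. We need a stronger version of (F3).
\begin{enumerate}
\item[(F4)] The measure $\mu$ is invariant for $X$, and $K^{-1}\le p_0\le K$.
\end{enumerate}

\begin{prop}\label{pr:div}
Suppose that (F1--F4) hold. There are $C,c>0$, depending only on $K$ and $t$, such that
\[
\E\Delta(\bar\Pi_t,\Pi_t)\le C\big(N^{11}\Et\|\hat\rho_t-\rho_t\|^2+e^{-c\log^2N}\big).
\]
In particular, with $r$ as in Theorem \ref{th:upper}(iii),
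$\E\Delta(\bar\Pi_t,\Pi_t)\le N^{-(1/2+o(1))\ell(N)}$.
\end{prop}

\begin{proof}
If $X_0$ is given the law $\mu$, and $Y$ is an independent Brownian motion, then $X_t$ has law
$\mu$ and $\rho_t(X_t)$ is the conditional mean of $p_0(X_0)Z_t$ given $X_t$ and $\cy_t$. So
Jensen's inequality shows that
\begin{equation}\label{eq:rhomom}
\Et\Emu\rho_t^q\le K^{|q|}e^{q(q-1)t/2}\quad\text{for all }q\in\R\setminus(0,1).
\end{equation}
We drop the subscript $t$, and allow $C$ and $c$ to change from line to line. Let $G$ be the
event, in the product space with measure $\Pt\otimes\mu$, on which both $\rho$ and $\Lambda$ lie
in $[1/N,N]$. For large $N$, we use (\ref{eq:mom}) and (\ref{eq:rhomom}) with
$q=\pm t^{-1}\log N$ to obtain
\begin{equation}\label{eq:bad}
(\Pt\otimes\mu)(G^c)\le Ce^{-c\log^2N}.
\end{equation}
The quantity to be bounded is the integral of
$F:=\Lambda(\bar\pi-\pi)^2(1+\pi^{-1}+\bar\pi^{-1})^2$ against $\Pt\otimes\mu$. We always have
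$N^{-2}\le\bar\pi\le N^2$. On $G$ the same is true of $\pi$, and
$|\bar\pi-\pi|\le N^3(|\bar\rho-\rho|+\|\bar\rho-\rho\|)$. So the integral of $F$ over $G$ is at
most $36N^{11}\Et\|\bar\rho-\rho\|^2$. Furthermore,
\[
|\bar\rho-\rho|\le|\hat\rho-\rho|+(1+\rho)\indic_{G^c}\quad\text{and}\quad
F\le4N^8\Lambda(1+\pi)^2(1+\pi^{-1})^2.
\]
By (\ref{eq:mom}) and (\ref{eq:rhomom}), all positive and negative moments of $\rho$, $\Lambda$
and $\pi$ are bounded in terms of $K$ and $t$. The Cauchy-Schwarz inequality and (\ref{eq:bad})
now bound both contributions from $G^c$ by $Ce^{-c\log^2N}$. The last statement follows from
Theorem \ref{th:upper}(i), since $\ell(N)=o(\log N)$.
\end{proof}

\subsection{Coefficients by Simulation}

The construction of $V_N$ involves resolvents of $\ca$, which can be expensive to compute when
$\bX$ has high dimension. Conditional means can be estimated without them. It follows from
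(\ref{eq:rec}) that $e_i(0)=b_i$ and $e_i'=-z_ie_i-b_i\sum_{j<i}b_je_j$, and so
\begin{equation}\label{eq:univ}
d\xi_{wki}=-\beta\Big(z_i\xi_{wki}+b_i\sum_{j<i}b_j\xi_{wkj}\Big)dt
 +\beta^{1/2}b_i\xi_w\,dY^k.
\end{equation}
Thus $(\xi_w,w\in\cw_N)$ solves a closed, triangular system of dimension $N$, which is the same
for all models with given $\kappa$ and $m$.

Let $\zeta_w$ be defined in the same way as $\xi_w$, but with $h_k(X_s)\,ds$ in place of
$dY_s^k$. Let $\tau$ be an exponential time of rate $\beta$, independent of $X$. For a measurable
$f:\bX\to[-1,1]$, let $c_w(f)$ be the average of $J$ independent copies of
$e^{-\omega\tau}\zeta_w(\tau)f(X_\tau)$, simulated in advance, independently of the signal being
filtered and of its observations. Let
\[
\sigma_t(f):=e^{(\omega+\beta)t}\textstyle\sum_{w\in\cw_N}c_w(f)\xi_w(t),
\]
and let $\hat f_t$ be the point of $[-1,1]$ nearest to $\sigma_t(f)/\sigma_t(1)$, or zero if the
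denominator vanishes.

\begin{prop}\label{pr:sim}
If (F1--F3) hold then
\[
\E|\hat f_t-\Pi_t(f)|\le8t^{-1/2}e^{(\omega+\beta)t}\big(KN^{1-r}+N^{3/2}J^{-1/2}\big).
\]
So accuracy $\epsilon$ is achieved with $N=\epsilon^{-o(1)}$ on-line equations and
$J=\epsilon^{-2-o(1)}$ off-line simulations.
\end{prop}

\begin{proof}
Since $T_i=\beta\int_0^\infty e_i(\beta s)e^{-(\omega+\beta)s}S_s\,ds$, the Markov property shows
that
\[
\langle f,\eta_w\rangle=\beta\int_0^\infty e^{-(\omega+\beta)s}\,\E\zeta_w(s)f(X_s)\,ds,
\]
which is the mean of $c_w(f)$. The function $e^{-\beta s/2}\zeta_{wki}(s)$ is the convolution of
$e^{-\beta s/2}h_k(X_s)\zeta_w(s)$ with $\beta^{1/2}e^{-\beta s/2}e_i(\beta s)$, and the latter
has $L^1$ norm at most $\beta^{-1/2}\le1$. Young's inequality and induction show that
$\E\zeta_w(\tau)^2\le1$, and so $c_w(f)$ has variance at most $1/J$.

The closure properties of $\cw_N$ imply that $i_0+\cdots+i_n\le N$ for each of its words, and so
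$\Et\xi_w(t)^2\le N/t$. Together with Proposition \ref{pr:exp}, this gives
\[
\Et|\sigma_t(f)-\langle f,\rho_t\rangle|
 \le t^{-1/2}e^{(\omega+\beta)t}\big(KN^{1-r}+N^{3/2}J^{-1/2}\big).
\]
Let $D:=|\sigma_t(f)-\langle f,\rho_t\rangle|+|\sigma_t(1)-\Lambda_t|$. Considering the cases
$D\le\Lambda_t/2$ and $D>\Lambda_t/2$ separately, we see that
$|\hat f_t-\Pi_t(f)|\le4D/\Lambda_t$. A change of measure proves the bound, and the last
statement follows since $r$ is arbitrary.
\end{proof}

\section{Lower Bounds}\label{se:lower}

\subsection{A Family of Reversible Chains}

We begin with a quantitative form of the linear independence of exponentials.

\begin{lem}\label{le:gram}
For all sufficiently large integers $q$, the numbers $\nu_i:=q^2e^{i/q}$, $1\le i\le q^2$, satisfy
\[
\int_0^1u^2\Big(\sum_ic_ie^{-\nu_iu}\Big)^2du\ge e^{-39q}|c|^2\quad\text{for all }c\in\R^{q^2}.
\]
\end{lem}

\begin{proof}
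Let $|c|=1$, and let $g(u):=\sum_ic_ie^{-\nu_iu}$. By the Cauchy determinant formula used in
M\"untz's theorem (section 4.2 in \cite{boer}), the squared distance in $L^2(0,\infty)$ from
$e^{-\nu_iu}$ to the span of the other exponentials is
\[
\frac1{2\nu_i}\prod_{j\ne i}\Big(\frac{\nu_i-\nu_j}{\nu_i+\nu_j}\Big)^2
 \ge\frac1{2q^2e^q}\prod_{k\ge1}\tanh^4\frac k{2q}\ge\frac{e^{-\pi^2q}}{2q^2e^q},
\]
where we have used $\int_0^\infty\log\coth x\,dx=\pi^2/8$. Since $c_i^2\ge q^{-2}$ for some $i$,
it follows that $\int_0^\infty g^2\ge e^{-12q}$ for large $q$. Now $g(u)^2\le q^2e^{-2q^2u}$, and
so the intervals $(0,e^{-13q})$ and $(1,\infty)$ together contribute at most $e^{-12q}/2$ to this
integral for large $q$. On the remaining interval $u^2\ge e^{-26q}$.
\end{proof}

Fix $q_0\ge2$ such that the lemma holds, and $48e^7q^4\le e^{2q}$, for all $q\ge q_0$. Our chains
have parameters $\gamma\ge1$ and, for each $n\ge3$, a speed $v_n\ge\gamma$ and an integer
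$q_n\ge q_0$. The states are
\[
(n,\theta,j,\sigma,\sigma'),\quad\text{where }n\ge3,\ \
\theta\in\{1,\ldots,q_n^2\}^n,\ \ 0\le j\le n,\ \ \sigma,\sigma'\in\{-1,1\}.
\]
The measure $\mu$ spreads mass $2^{2-n}$ uniformly over the states with first coordinate $n$. Given
$(n,\theta)$, let $\lambda_l:=v_n\nu_{\theta_l}$ for $1\le l\le n$, where the $\nu_i$ are those of
Lemma \ref{le:gram} with $q=q_n$, and let $\lambda_0=\lambda_{n+1}:=0$. There are three types of
transition.
\begin{enumerate}
\item[(T1)] For each $\sigma''\in\{-1,1\}$, the triple $(j,\sigma,\sigma')$ jumps to
 $(j+1,\sigma',\sigma'')$ at rate $v_n/2$, and to $(j-1,\sigma'',\sigma)$ at rate $v_n/2$. Here
 $j\pm1$ is taken modulo $n+1$.
\item[(T2)] The spin $\sigma$ changes sign at rate $\lambda_j/2$, and $\sigma'$ changes sign at
 rate $\lambda_{j+1}/2$.
\item[(T3)] At rate $\gamma$, the whole state is replaced by an independent sample from $\mu$.
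\end{enumerate}
Transitions (T1) and (T2) have symmetric rates, and preserve the finite sets on which $(n,\theta)$
is constant. If $S^0_t$ is their semigroup then $S_t=e^{-\gamma t}S_t^0+(1-e^{-\gamma t})\Emu$. So
the chain is non-explosive, irreducible and reversible, with spectral gap at least $\gamma$. We
take $p_0=1$, and the scalar sensor
\[
h=\sigma'\ \text{ if }j=0,\qquad h=\sigma\sigma'\ \text{ if }0<j<n,\qquad h=0\ \text{ if }j=n.
\]

\begin{prop}\label{pr:chain}
For this model, if $N<q_n^{2n}$ and $t\ge n/v_n$ then $\delta_N(t)\ge(v_ne^{41q_n})^{-n}$.
\end{prop}

\begin{proof}
Write $q=q_n$ and $v=v_n$. For a fixed $\theta$ and $1\le l\le n$, consider the functions
\[
g_l^-:=\sigma'\indic_{\{j=l-1\}}\quad\text{and}\quad g_l^+:=\sigma\indic_{\{j=l\}}
\]
on the states with first coordinates $(n,\theta)$, extended by zero. They have mean zero, and
(T1--T3) give $\ca g_l^\pm=-(2v+\gamma+\lambda_l)g_l^\pm+vg_l^\mp$. So
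\begin{equation}\label{eq:block}
S_sg_l^\pm=e^{-(2v+\gamma+\lambda_l)s}\big(\cosh(vs)g_l^\pm+\sinh(vs)g_l^\mp\big).
\end{equation}
Multiplication by $h$ acts as follows:
\begin{equation}\label{eq:ladder}
hg_l^+=g_{l+1}^-\ \text{ and }\ hg_{l+1}^-=g_l^+\ \ (1\le l<n),\qquad
hg_n^+=0,\qquad hg_1^-=|g_1^-|.
\end{equation}
Only the last of these products has a non-zero mean, namely
$\varpi:=2^{2-n}q^{-2n}/(n+1)\ge(4q^2)^{-n}$.

Let $f_\theta:=g_n^+$, and let $s_l:=t_{l+1}-t_l$, where $t_{n+1}:=t$. By self-adjointness, the
kernel of order $n$ in the expansion (\ref{eq:chaos}) of $\langle f_\theta,\rho_t\rangle$ is
$\Emu hS_{s_1}hS_{s_2}\cdots hS_{s_n}f_\theta$. We evaluate this from the right, using
(\ref{eq:block}) and (\ref{eq:ladder}). A non-zero contribution must arrive at $g_1^-$ before the
final multiplication by $h$, and so each of the other $n-1$ multiplications must lower the index
$l$. The kernel is therefore
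\begin{equation}\label{eq:kernel}
\varpi\prod_{l=1}^n\varphi_{\theta_l}(s_l),\quad\text{where }
\varphi_i(s):=e^{-(2v+\gamma+v\nu_i)s}\sinh(vs).
\end{equation}

Let $V$ be a space of signed measures of dimension less than $q^{2n}$. There is a Euclidean unit
vector $(c_\theta)$ such that $f:=\sum_\theta c_\theta f_\theta$ has integral zero against every
member of $V$. The $f_\theta$ have disjoint supports, and so $|f|\le1$. Hence
$\|Q-\Pi_t\|_\TV\ge|\Pi_t(f)|$ for all $Q\in V$. By stationarity and Jensen's inequality,
$\E\Pi_t(f)^2$ is non-decreasing in $t$, and so it suffices to bound it when $t=n/v$.

Let $I$ be the term of order $n$ in $\langle f,\rho_t\rangle$. In the variables $s_l$, its domain of
integration contains $(0,1/v)^n$. Since $\gamma\le v$ and $\sinh u\ge u$, Lemma \ref{le:gram} shows
that the Gram matrix of the $\varphi_i$ in $L^2(0,1/v)$ has least eigenvalue at least
$v^{-1}e^{-6-39q}$. Taking its $n$'th tensor power, we see from (\ref{eq:kernel}) that
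\[
\Et I^2\ge\varpi^2\big(v^{-1}e^{-6-39q}\big)^n.
\]
Hypercontractivity in the $n$'th Wiener chaos (Theorem 5.10 in \cite{jans}) gives
$(\Et I^4)^{1/2}\le3^n\Et I^2$. By orthogonality, the Cauchy-Schwarz inequality and (\ref{eq:mom}),
\[
(\Et I^2)^2=\big(\Et\Lambda_t\Pi_t(f)I\big)^2\le\E\Pi_t(f)^2\;\Et\Lambda_tI^2
 \le\E\Pi_t(f)^2\;e^{t/2}3^n\Et I^2.
\]
Since $t\le n$, we conclude that
$\E\Pi_t(f)^2\ge(48e^7q^4ve^{39q})^{-n}\ge(ve^{41q})^{-n}$.
\end{proof}

\begin{theorem}\label{th:lower}
\begin{enumerate}
\item[(i)] There is a stationary, irreducible, reversible chain on a countable set, with a scalar
 sensor satisfying (F2), such that $\delta_N(t)\ge N^{-(1/2+o(1))\ell(N)}$ for every $t>0$.
\item[(ii)] Equation (\ref{eq:main}) holds for every choice of $\kappa$, $\omega$, $K$, $m$ and $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\gamma=1$, $v_n=n\log n$ and $q_n=\max\{q_0,\lfloor\log n/\log\log n\rfloor\}$. Given $N$, let
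$n\ge3$ be the least integer for which $q_n^{2n}>N$. Then $\log N\sim2n\log\log n$, and so
$\log n\sim\log\log N$ and $n\sim\log N/(2\log\log\log N)$. For large $N$ we have $n/v_n\le t$, and
\[
n\log(v_ne^{41q_n})\sim n\log n\sim\tfrac12\ell(N)\log N.
\]
Part (i) follows from Proposition \ref{pr:chain}. With $m-1$ zero sensors added, this model satisfies
(F1--F3) for any values of the constants, and so part (ii) follows from Theorem \ref{th:upper}(iii).
\end{proof}

\subsection{Signals without the Sector Condition}

\begin{prop}\label{pr:nosector}
There is an absolute constant $c>0$ such that, for every $N$, some stationary Markov signal with a
scalar sensor satisfying (F2) has $\delta_N(1)\ge c$.
\end{prop}

\begin{proof}
Let $\mu$ be uniform on $\{1,\ldots,n\}\times\R/2\pi\mathbb{Z}$, and let $p_0=1$. The signal moves from
$(k,x)$ to $(k,x+2\pi kt)$ in time $t$, and $h(k,x)=\cos x$. Then
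\[
\rho_1(k,x)=\exp(U_k\cos x-U_k'\sin x-1/4),
\]
where $U_k=\int_0^1\cos(2\pi ks)\,dY_s$ and $U_k'=\int_0^1\sin(2\pi ks)\,dY_s$. Under $\Pt$, the
variables $G_k:=(2\pi)^{-1}\int\rho_1(k,x)\cos x\,dx$ are independent, and have a common symmetric law
that does not depend on $n$. Let $a:=\Et|G_1|>0$ and $b:=\Et G_1^2<\infty$.

Give $\R^n$ the norm $|y|_1:=n^{-1}\sum_k|y_k|$. The linear map
$\Phi Q:=(nQ(h\indic_{\{k\}}))_{k\le n}$ satisfies $|\Phi Q|_1\le\|Q\|_\TV$, and takes $\rho_1\mu$ to
$G$. For any fixed $y$, the variable $|G-y|_1$ has mean at least $a$, by symmetry, and variance at most
$b/n$. If $\dim V\le N$ then the ball of radius $3a$ in $\Phi V$ has an $(a/4)$-net with at most $25^N$
points. If $\dist(G,\Phi V)<a/2$ then either $|G|_1>2a$, or $G$ is within $3a/4$ of a point of this net.
Chebyshev's inequality shows that
\[
\Pt\big(\dist(G,\Phi V)<a/2\big)\le(1+16\cdot25^N)b/(a^2n),
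\]
which is at most $1/2$ for large $n$, whatever the choice of $V$. So
$\E\dist(\Pi_1,V)=\Et\dist(\rho_1\mu,V)\ge a/4$, and we can take $c=a^2/16$.
\end{proof}

\section{Application to Unbounded Time Intervals}\label{se:long}

The bounds of Theorem \ref{th:upper} grow with $t$. In this section we assume (F1) with $\omega=0$,
(F2), and the following.
\begin{enumerate}
\item[(F5)] The measure $\mu$ is invariant, and $p_0=1$. For some $\gamma\ge9$,
 $\|S_tu\|\le e^{-\gamma t}\|u\|$ whenever $\Emu u=0$.
\end{enumerate}
Let $\Pi_{s,t}$, with density $\pi_{s,t}$, be the conditional distribution of $X_t$ given the increments
of $Y$ on $[s,t]$. The next lemma uses the exterior product argument of \cite{atze}.

\begin{lem}\label{le:forget}
For all $0\le s\le t$, $\E\|\Pi_t-\Pi_{s,t}\|_\TV^2\le6e^{-\gamma(t-s)/2}$.
\end{lem}

\begin{proof}
Let $\rho^p$ solve (\ref{eq:zakai}) from a probability density $p\in L^2(\mu)$, and let $\Lambda^p$,
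$\pi^p$ and $\E^p$ refer to the model with this initial density. Let
$D_t(x,y):=\rho^p_t(x)\rho_t(y)-\rho_t(x)\rho^p_t(y)$. If $\ca$ is bounded then It\^o's formula in
$L^2(\mu\otimes\mu)$ gives
\[
dD_t=\big(\ca\otimes I+I\otimes\ca+h(x)\cdot h(y)\big)D_t\,dt+D_t\,(h(x)+h(y))\cdot dY_t.
\]
The operator $\ca$ annihilates constants and preserves their orthogonal complement, on which its
quadratic form is at most $-\gamma\|u\|^2$. Since $D_t$ is orthogonal to the constants, it follows that
$\frac{d}{dt}\Et\|D_t\|^2\le(6-2\gamma)\Et\|D_t\|^2$, and so
\begin{equation}\label{eq:wedge}
\Et\|D_t\|^2\le2\|p\|^2e^{(6-2\gamma)t}.
\end{equation}
In general, we apply this argument to the bounded generator $(S_\epsilon-I)/\epsilon$, with
$(1-e^{-\gamma\epsilon})/\epsilon$ in place of $\gamma$. Its contraction semigroup converges strongly to
$S$ as $\epsilon\downarrow0$. Dominated convergence in (\ref{eq:chaos}) and Fatou's lemma then give
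(\ref{eq:wedge}).

The integral of $D_t$ over $y$ is $\Lambda^p_t\Lambda_t(\pi^p_t-\pi_t)$. So, by (\ref{eq:wedge}) and
(\ref{eq:mom}) with $q=-2$,
\[
\E^p\|\pi_t^p-\pi_t\|\le\Et\Lambda_t^{-1}\|D_t\|\le\sqrt2\,\|p\|e^{(9/2-\gamma)t}
 \le\sqrt2\,\|p\|e^{-\gamma t/2}.
\]
Given $\cy_s$, the future of the signal and of the observation increments is a copy of the model with
initial density $\pi_s$. Hence
\begin{equation}\label{eq:restart}
\E\|\pi_t-\pi_{s,t}\|\le\sqrt2\,e^{-\gamma(t-s)/2}\E\|\pi_s\|.
\end{equation}
If $t\le1$ then $\E\|\pi_t\|=\Et\|\rho_t\|\le e^{1/2}$. If $t>1$ then stationarity and (\ref{eq:restart})
give $\E\|\pi_t\|\le e^{1/2}+\sqrt2e^{-9/2}\E\|\pi_{t-1}\|$. So $\E\|\pi_t\|\le2$ for all $t$. The lemma
follows from (\ref{eq:restart}), since $\|\Pi_t-\Pi_{s,t}\|_\TV^2\le2\|\pi_t-\pi_{s,t}\|$.
\end{proof}

We now discard old observations, as is done for the truncated filters of \cite{hecr}. For $L\ge1$, let
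$\check\Pi_t$ be the output of the projection filter started from $P_N1$ at time
$s(t):=\max\{0,(\lfloor t/L\rfloor-1)L\}$. Its density lies in $V_N$, and it can be computed by two copies
of (\ref{eq:gal}) that are reset alternately.

\begin{theorem}\label{th:long}
\begin{enumerate}
\item[(i)] Let $r\ge2$, $\alpha:=(2r-3)\gamma/(\gamma+8\beta)$ and $L:=(2\alpha/\gamma)\log N$. If $L\ge1$
 then
 \[
 \sup_{t\ge1}\E\|\check\Pi_t-\Pi_t\|_\TV^2\le76N^{-\alpha}.
 \]
\item[(ii)] For every $\gamma\ge9$ there are $c,\alpha'\in(0,\infty)$ and a reversible model satisfying
 (F1), (F2) and (F5), such that $\liminf_{t\to\infty}\delta_N(t)\ge cN^{-\alpha'}$ for all $N$.
\item[(iii)] For fixed $\kappa$ and $m$, both $\alpha$ and $\alpha'$ can be taken to be
 $(1/2+o(1))\log\gamma/\log\log\gamma$ as $\gamma\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $t\ge1$ then $1\le t-s(t)\le2L$, and either $s(t)=0$ or $t-s(t)\ge L$. We compare both $\check\Pi_t$ and
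$\Pi_t$ with $\Pi_{s(t),t}$. Stationarity, Theorem \ref{th:upper}(ii) and Lemma \ref{le:forget} give
\[
\E\|\check\Pi_t-\Pi_t\|_\TV^2\le64e^{4\beta L}N^{3-2r}+12e^{-\gamma L/2}=76N^{-\alpha},
\]
which proves part (i).

For part (ii), we use the chain of section \ref{se:lower} with $v_n=\gamma$ and
$q_n=q:=\max\{q_0,\lfloor\log\gamma/\log\log\gamma\rfloor\}$ for all $n$. Proposition \ref{pr:chain}, with
$n=3+\lfloor\log N/(2\log q)\rfloor$, gives the claim with
\[
c=(\gamma e^{41q})^{-3}\quad\text{and}\quad\alpha'=\frac{\log\gamma+41q}{2\log q}.
\]
This exponent has the behaviour stated in part (iii). Finally, if $r$ is chosen so that
$\beta=\gamma/\log\gamma$, then (\ref{eq:beta}) shows that
$\alpha\sim2r\sim\frac12\log\gamma/\log\log\gamma$.
\end{proof}

\section{Concluding Remarks}\label{se:conclu}

For signals satisfying a sector condition, the dimension needed by a projection filter can be bounded
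without reference to the dimension of the signal. On a bounded time interval it is $\epsilon^{-o(1)}$ for
accuracy $\epsilon$, and (\ref{eq:main}) gives the exact worst-case rate. For large spectral gaps, the
worst-case dimension on an unbounded interval is a power of $1/\epsilon$.

The dimension of the {\em observation} does matter, since $m$ and the size of $h$ enter the constants
exponentially. These constants are very large even when $m=1$, and so the theorems describe asymptotic rates
rather than the performance of small filters. We have not treated time discretisation, unbounded sensors or
correlated noise. Proposition \ref{pr:nosector} shows that some restriction on the signal is needed, but
conditions weaker than (\ref{eq:sector}), suited to kinetic equations for example, may still yield algebraic
rates.

The lower bounds concern linear families, which include mixtures with fixed components, and they are realised
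by countable chains. They do not exclude faster rates for particular smooth diffusions, or for curved families.
It remains open whether the deformed exponential families of \cite{newt2} admit comparable dimension-free
bounds, and whether Proposition \ref{pr:div} extends, for smooth models, to the Sobolev norms of that paper.

\end{document}
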